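# Heavy tails without degeneracy in quantum annealing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cost of running a quantum annealer on random Ising instances is dominated by rare, very hard inputs. These heavy tails have been attributed to floppy qubits, and on hardware they recede when qubit degrees are made odd. Here we prove that closed-system quantum annealing has heavy tails, and that they survive the removal of every floppy qubit. We treat Chimera spin glasses with any positive defect rate, and $\pm1$ spin glasses on random Chimera subgraphs in which all degrees are odd. At anneal time $T$, the tail exponent of the number of repetitions is $O(1/\log\log T)$, and the residual energy decays more slowly than any power of $T$. On a typical $N$-qubit instance the time to solution is at least $N^{c\log\log N}$, even with restarts and an optimized anneal time. This order is exact at high defect rates. The proofs follow the Schrödinger evolution of rare isolated components through a factorially narrow avoided crossing.

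## I. Introduction

Random Ising spin glasses on the Chimera graph are a standard test of quantum annealing (QA) [1]. Steiger, Rønnow and Troyer found that the running time of simulated QA on these inputs has a heavy tail [2]. King, Hoskinson, Lanting, Andriyash and Amin studied the same effect on hardware [3]. Using experiments and mean-field calculations, they traced it to perturbative crossings caused by *floppy* qubits, which can be flipped at no cost in energy. Making most degrees odd suppressed the tails. More recently, Monte Carlo calculations have found a fat-tailed inverse gap in the two-dimensional spin glass [4]. All of this evidence concerns finite sizes.

Perturbative crossings are well understood in designed instances [5,6]. Altshuler, Krovi and Roland argued that they also defeat QA on random instances [7], but that argument is heuristic and has been disputed [8]. Schiffer *et al.* used perturbation theory and numerics to exhibit a superexponentially small gap in a chain of Rydberg atoms [9]. Zhao, Wang and Wu recently proved a gap bound $e^{-\Omega(n\log n)}$ for designed $n$-vertex independent set instances [10]. Their superexponential family has unbounded degree, and their theorem concerns the spectrum, so it leaves the success probability of a nonadiabatic run open.

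For disordered magnets, scaling arguments and numerics predict very slow annealing [11–14]. The rigorous average-case bounds known to us require an unstructured cost function [15] or rely on light cones, which reach only logarithmic times [16].

In this paper we bound the success probability itself, on random bounded-degree instances and up to superpolynomial times. This proves that heavy tails occur, and shows that floppy qubits are not needed to produce them. We construct an odd-degree Chimera instance on $m$ qubits that misleads an anneal of duration $m^{cm}$, yet appears at a given place in a random instance with probability $e^{-O(m)}$.

Rare-region arguments go back to Griffiths [17], and second-order competition between two extended patterns is also the mechanism in Refs. [9,10]. Our tools include local Schrieffer–Wolff transformations [18,19] and exponentially weighted tunneling estimates [20]; see Ref. [21] for related bottleneck bounds in quantum magnets. What is new is the instance, the control of its evolution over the entire anneal, and the resulting average-case laws.

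## II. Quantum annealing model

### A. Schedules and time to solution

The annealer starts in $|+\rangle^{\otimes N}$ and evolves unitarily under
$$
\mathcal H(s)=\varepsilon(s)H_P-\Delta(s)X,\qquad H_P=\sum_{i<j}J_{ij}\sigma^z_i\sigma^z_j,\qquad X=\sum_i\sigma_i^x .
$$
The functions $\varepsilon,\Delta\in C^2[0,1]$ are fixed. They are positive except that $\varepsilon(0)=\Delta(1)=0$, and $\Gamma=\Delta/\varepsilon$ is strictly decreasing. We write $H_\Gamma=H_P-\Gamma X$, so that $\mathcal H=\varepsilon H_\Gamma$.

A *ramp* of duration $T\ge1$ is a nondecreasing $C^2$ function $s(t)$ from $[0,T]$ onto $[0,1]$. Fix $\theta\in(0,1]$. A ramp is *admissible* if
$$
\nu:=\max_t\dot s+\int_0^T|\ddot s|\,dt\le T^{-\theta}.
$$
The linear ramp is always admissible. For $\theta<1$, pauses and large changes of speed are allowed.

Let $p(T)$ be the supremum, over admissible ramps of duration $T$, of the probability of measuring a ground state of $H_P$. The ramp may therefore be tailored to the instance. The number of repetitions needed for 99% success and the time to solution are
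$$
R(T)=\max\Big\{1,\frac{\log 0.01}{\log(1-p(T))}\Big\},\qquad \mathrm{TTS}=\inf_{T\ge1}T\,R(T).
$$
Bernoulli's inequality gives $R\ge0.99/p$. Let $\rho(T)$ be the final mean excess energy $\langle H_P\rangle-\min H_P$, minimized over admissible ramps, averaged over instances and divided by $N$.

### B. Random Chimera instances with and without floppy qubits

The Chimera graph $\mathcal C_L$ has $N=8L^2$ qubits in an $L\times L$ array of cells. Each cell has four horizontal and four vertical qubits, coupled as $K_{4,4}$. Corresponding horizontal qubits are joined into *tracks* along each row, and vertical qubits likewise along each column. We consider two ensembles.

* **Defect ensemble.** Qubits and couplers are independently inoperable with fixed probabilities $q_0,q_1\in[0,1)$, not both zero. Operable couplers are independent and uniform on $\{\pm1,\dots,\pm k\}$. This is the class $U_k$ of Ref. [3] on a processor with random defects.
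* **Odd ensemble.** The graph is uniform among the spanning subgraphs of $\mathcal C_L$ in which every degree is odd. Its couplers are independent and uniform on $\{\pm1\}$. No qubit is floppy in any state of any such instance.

Throughout, $c$ and $C$ are positive constants that may change from line to line. They depend only on the ensemble parameters, the schedule, $\theta$, and the exponent $\alpha$ below. In particular $\Delta\ge c\min\{1,\Gamma\}$, and $\varepsilon\ge c$ when $\Gamma\le1$.

## III. Results

**Theorem 1.** *The following hold in both ensembles.*

**(a) Tails.** *If $T\ge C$, $r\ge T$ and $N\ge C\log r/\log\log T$, then*
$$\Pr[R(T)\ge r]\ge r^{-C/\log\log T}.$$

**(b) Typical instances.** *Fix $\alpha\in(0,1)$. For large $N$, with probability at least $1-e^{-N^\alpha}$,*
$$p(T)\le e^{-N^\alpha}\quad\text{for all }1\le T\le N^{c\log\log N}.$$
*On this event $\mathrm{TTS}\ge N^{c\log\log N}$.*

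**(c) Residual energy.** *If $T\ge C$ and $N\ge C\log T$, then $\rho(T)\ge T^{-C/\log\log T}$.*

The iterated logarithms cannot be improved at this level of generality.

**Theorem 2.** *In the defect ensemble with $5(1-q_0)(1-q_1)<1$, for $T\ge C$,*
$$\Pr[R(T)>1]\le N\,T^{-c/\log\log T},\qquad \rho(T)\le T^{-c/\log\log T}.$$
*The linear ramp achieves these bounds. Consequently $\mathrm{TTS}=N^{\Theta(\log\log N)}$ with probability tending to one.*

We derive both theorems in this section. The lemmas are proved in the appendices.

### A. The trap: A false minimum with no floppy qubits

For a large even integer $\ell$, the *trap* $G_\ell$ is built on an $\ell\times\ell$ square of cells.

1. In each cell use three horizontal qubits $h_1,h_2,h_3$ and three vertical qubits $v_1,v_2,v_3$. The subscript is the qubit's *sheet*. Couple $h_a$ to $v_{a'}$ with $J=-1$ if $a=a'$, and with $J=+1$ otherwise.
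2. Join the qubits $v_a$ of each column into a ferromagnetic *line*, with $J=-1$. Do the same for the $h_a$ of each row, except for $h_1$ in odd rows and $h_2$ in even rows. These exceptional qubits are *loose*.
3. Extend each line at both ends by one ferromagnetically coupled *leaf* in the neighboring cell. A leaf belongs to the sheet of its line.
4. Mark one of the four central cells that lies in an odd row, and change its $h_2v_3$ coupling to $-1$.

The trap has $m=6\ell^2+10\ell$ qubits, of degrees 1, 3 and 5. Place the vertical lines on tracks 1–3, the horizontal lines on tracks 1–2, and the loose qubits of each row alternately on tracks 3 and 4. Then $G_\ell$ is an induced subgraph of Chimera.

Before step 4, the energy of a cell is
$$
E_{\rm cell}=\sum_a v_a(h_1+h_2+h_3-2h_a).
$$
If the $h_a$ are all equal, its minimum over $v$ is $-3$. Otherwise the minimum is $-5$, attained only at $v=h$. After adding a constant, the trap's Hamiltonian is
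$$
H_P=H_0+W,\qquad H_0=\sum_{\rm cells}(E_{\rm cell}+5)+2\,\#\{\text{violated line couplers}\},
$$
where $W=4$ if $h_2\ne v_3$ in the marked cell and $W=0$ otherwise. Every term is a nonnegative even integer.

A *phase* is one of the six configurations that are constant on each sheet, with the three sheet values not all equal. Distinct phases are at Hamming distance at least $2\ell^2$. We single out the optimal and false phases
$$
\tau_{\rm o}=(-,+,+),\qquad \tau_{\rm f}=(+,+,-),
$$
which have energies $0$ and $4$. Partition the square into *blocks* of $2\times2$ cells, and assign each leaf to the adjacent block. Let $\sigma^i$ denote the configuration $\sigma$ with qubit $i$ flipped.

**Lemma 1.** *For large $\ell$:*

*(i) Every configuration $\sigma$ is within distance $CH_0(\sigma)^2$ of a phase. In particular, the only ground states of $H_P$ are $\pm\tau_{\rm o}$.*

*(ii) If $H_P(\sigma)\le4$ and $\sigma\ne\pm\tau_{\rm f}$, then $\sigma$ is within distance $C$ of a phase other than $\pm\tau_{\rm f}$.*

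*(iii) For each block $\beta$, the sum $\sum_{i\in\beta}1/H_0(\tau^i)$ is larger by $8/15$ for $\tau=\pm\tau_{\rm f}$ than for any other phase $\tau$.*

Part (iii) gives the false phase a second-order advantage proportional to $\Gamma^2\ell^2$. This outweighs its classical cost until $\Gamma$ has fallen to order $1/\ell$.

### B. Spectrum of the trap

The initial state is even under the global flip $F=\prod_i\sigma^x_i$, which commutes with $\mathcal H(s)$. Only the even sector therefore matters. The first two estimates hold for general instances.

**Lemma 2.** *For an $m$-qubit Chimera instance with $|J_{ij}|\le k$ and $\Gamma>0$, the ground state of $H_\Gamma$ is even, and the gap is at least $2\Gamma(1+12k/\Gamma)^{-2m}$.*

**Lemma 3.** *For an $m$-qubit $\pm1$ Chimera instance with all degrees odd, normalized so that $\min H_P=0$,*
$$H_\Gamma\ge\tfrac12H_P-2\Gamma^2m .$$

Lemma 2 is a bounded-degree version of the general gap bound of van Dam and Vazirani (see Ref. [7]). For the trap we use it only when $\Gamma\ge\ell^{-\delta}$, where
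$$\delta=\theta/5000 .$$

Late in the anneal we compare $H_\Gamma$ with an auxiliary Hamiltonian that has no crossing. Let $d(\sigma)$ be the distance from $\sigma$ to $\{\pm\tau_{\rm f}\}$. Let $\chi(\sigma)$ equal $0$ for $d\le\ell^2/2$, equal $1$ for $d\ge\ell^2$, and be linear in $d$ in between. Set
$$
K_\Gamma=H_\Gamma+\Lambda\chi,\qquad\Lambda=\ell^{2/3}.
$$

**Lemma 4.** *There is a function $E_*(\Gamma)$ such that, uniformly as $\ell\to\infty$, each of the following operators has lowest even eigenvalue $E_*(\Gamma)+o(1)$ and second even eigenvalue at least $E_*(\Gamma)+2-o(1)$:*

*(i) $H_\Gamma$, for $10/\ell\le\Gamma\le\ell^{-\delta}$;*

*(ii) $K_\Gamma$, for $0\le\Gamma\le10/\ell$.*

For $0\le\Gamma\le10/\ell$, let $g(\Gamma)$ be the real normalized even ground state of $K_\Gamma$, chosen smoothly, and let $e(\Gamma)$ be its energy. Then
$$g(0)=(|\tau_{\rm f}\rangle+|{-\tau_{\rm f}}\rangle)/\sqrt2 .$$
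Primes denote $\Gamma$-derivatives. Since $g'\perp g$, there is a unique even vector $z\perp g$ with $(K_\Gamma-e)z=g'$. The even gap exceeds 1 and $\|K'_\Gamma\|=m$, so $\|g'\|$, $\|z\|$ and $\|z'\|$ are at most $\ell^C$.

The penalty has almost no effect on $g$ and $z$.

**Lemma 5.** *Let $\eta=\ell^{-\ell^2/16}$. For large $\ell$ and $0\le\Gamma\le10/\ell$, we have $\|\chi g\|\le2\eta$ and $\|\chi z\|\le\ell^C\eta$.*

In particular,
$$
\|(H_\Gamma-e)g\|\le2\Lambda\eta. \tag{1}
$$

### C. Dynamics through the crossing

We use the adiabatic theorem of Jansen, Ruskai and Seiler (Ref. [22], Theorem 3). Suppose that $H(t)$ is $C^2$, and that $P(t)$ projects onto at most $n_P$ eigenvalues separated from the rest of the spectrum by at least $\gamma$. Then the amplitude for leaving the range of $P$ between $t_1$ and $t_2$ is at most
$$
\sum_{t=t_1,t_2}\frac{n_P\|\dot H\|}{\gamma^2}+\int_{t_1}^{t_2}\Big(\frac{n_P\|\ddot H\|}{\gamma^2}+\frac{7n_P^{3/2}\|\dot H\|^2}{\gamma^3}\Big)dt .
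$$
Since $\int\dot s^2dt\le\nu$, for an $m$-qubit instance and $\gamma\le1$ this is at most
$$
Cn_P^{3/2}m^2\nu/\gamma^3. \tag{2}
$$

**Proposition.** *There is a constant $T_0$, and for each $T\ge1$ an even integer $\ell(T)$, with the following properties.*

*(i) If $T\ge T_0$, then $\ell(T)^2=\Theta(\log T/\log\log T)$, and $p(T)\le T^{-\theta}$ on $G_{\ell(T)}$.*

*(ii) If $T<T_0$, then $\ell(T)$ is a constant, and $p(T)\le2/3$ on $G_{\ell(T)}$.*

*Proof.* (i) Let $\ell$ be the least even integer with $\ell^{\ell^2/32}\ge T$. Then
$$
\ell^{\ell^2}=T^{32+o(1)},\qquad\eta\le T^{-2}. \tag{3}
$$
Fix an admissible ramp. Let $\psi(t)$ be the evolving state, and let $t_0$ be the first time at which $\Gamma=10/\ell$.

*Before $t_0$.* For $\Gamma\ge\ell^{-\delta}$, Lemma 2 bounds the gap of $\mathcal H$ below by
$$c\,\ell^{-\delta}(13\ell^\delta)^{-2m}\ge\ell^{-13\delta\ell^2}$$
when $\ell$ is large. For $10/\ell\le\Gamma\le\ell^{-\delta}$, the even gap is at least $c$ by Lemma 4(i). By Eq. (2), $\psi(t_0)$ is within $\nu\ell^{40\delta\ell^2}$ of the ground state of $H_{10/\ell}$, up to a phase factor.

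*At $t_0$.* Both parts of Lemma 4 apply. Hence every even eigenvalue of $H_{10/\ell}$ except the lowest exceeds $e+1$. By Eq. (1), $g$ is within $4\Lambda\eta$ of that ground state, up to sign.

*After $t_0$.* Put $\mu=\dot\Gamma/\varepsilon$ and
$$
\phi(t)=e^{-i\vartheta(t)}(g+i\mu z),\qquad\vartheta(t)=\int_{t_0}^t\varepsilon\,e(\Gamma)\,dt'.
$$
When $i\partial_t-\mathcal H$ acts on $\phi$, the two terms containing $g'$ cancel by the definition of $z$. What remains is
$$
(i\partial_t-\mathcal H)\phi=-e^{-i\vartheta}(\dot\mu z+\mu\dot\Gamma z')+\varepsilon\Lambda\chi\phi .
$$
On this part of the schedule, $1/\varepsilon$ and $\Gamma$ are bounded together with their first two $s$-derivatives. Thus $\max|\mu|$, $\int|\dot\mu|\,dt$ and $\int|\mu\dot\Gamma|\,dt$ are all at most $C\nu$. By Lemma 5, the time integral of the norm of the right side is at most $\ell^C(\nu+T\eta)$.

Duhamel's formula now shows that, up to a phase factor, $\psi(T)$ is within
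$$
\nu\ell^{40\delta\ell^2}+\ell^C(\nu+T\eta)
$$
of $g(0)$. By Eq. (3), this distance is at most $T^{-\theta+1280\delta+o(1)}$, which is below $T^{-\theta/2}$ for large $T$. Since $g(0)$ is orthogonal to both optimal states, the success probability is at most $T^{-\theta}$.

(ii) We use the following consequence of the Lieb–Robinson bound [23]. Let a product state evolve for time $t$ under a bounded, time-dependent, nearest-neighbor Hamiltonian on a bounded-degree graph. Then single-qubit observables at distance $D$ have connected correlation at most $Ce^{Ct-cD}$.

Choose qubits $i,j$ at opposite ends of a line. Flip symmetry gives $\langle\sigma^z_i\rangle=\langle\sigma^z_j\rangle=0$. Hence $\langle\sigma_i^z\sigma_j^z\rangle\le1/3$ for all $T<T_0$, provided $\ell$ is a large enough constant. The two qubits agree in both optimal states, so $2p-1\le1/3$. ∎

### D. Tails and typical performance

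Pack $\lfloor L/(\ell+4)\rfloor^2$ disjoint square *windows* of side $\ell+4$ into $\mathcal C_L$. Call a window *occupied* if the centered copy of $G_\ell$, with the prescribed couplings, is a connected component of the instance.

**Lemma 6.** *In both ensembles, each window is occupied with conditional probability at least $e^{-C\ell^2}$, given which of the preceding windows are occupied.*

*Proof of Theorem 1.* Under any ramp, different components evolve independently, and success requires every component to be solved. Take $\ell=\ell(T)$.

(a) Let $j=\lceil\log(2r)/(\theta\log T)\rceil$. Since $r\ge T$, we have $j\ell^2\le C\log r/\log\log T$. The hypothesis on $N$ therefore provides at least $j$ windows. The first $j$ are all occupied with probability at least
$$e^{-Cj\ell^2}\ge r^{-C/\log\log T}.$$
In that case $p\le T^{-\theta j}\le1/(2r)$, so $R\ge r$.

(b) If $T\le N^{c_1\log\log N}$ and $N$ is large, then $\ell(T)^2\le Cc_1\log N$. Choose $c_1$ so small that the probability in Lemma 6 is at least $N^{-(1-\alpha)/2}$ for all these values of $\ell$. For each of them, the number of occupied windows dominates a binomial variable with mean at least $cN^{(1+\alpha)/2}/\log N$.

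Apply the Chernoff bound, followed by a union bound over the $O(\sqrt{\log N})$ values of $\ell$. With probability at least $1-e^{-N^\alpha}$, every one of these traps occurs at least $3N^\alpha$ times. Then
$$p(T)\le(2/3)^{3N^\alpha}\le e^{-N^\alpha}$$
throughout the stated range. Anneals in this range need at least $0.99\,e^{N^\alpha}$ repetitions, and every other anneal lasts longer than $N^{c_1\log\log N}$. The bound on TTS follows.

(c) Each occupied window contributes mean excess energy at least $2(1-T^{-\theta})\ge1$. Hence $\rho(T)\ge c\,\ell^{-2}e^{-C\ell^2}\ge T^{-C/\log\log T}$. ∎

### E. A matching upper bound

*Proof of Theorem 2.* Run the linear ramp on a component with $m\ge2$ qubits. While $\Gamma\ge1/(2m)$, Lemma 2 gives $\mathcal H$ a gap of at least $m^{-Cm}$.

Afterwards $\|\Gamma X\|\le1/2$. Distinct classical energies differ by at least 2, so the eigenvalues of $H_\Gamma$ that descend from the classical ground states stay separated from the rest by at least 1. This band contains the instantaneous ground state. Apply Eq. (2) with $n_P=1$ on the first interval and $n_P\le2^m$ on the second. The component fails with probability at most
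$$
m^{C_1m}/T^2 \tag{4}
$$
for a constant $C_1$.

Let $M$ be the largest integer with $M^{C_1M}\le T$, so that $M\ge c\log T/\log\log T$. After its first step, the exploration of a component is dominated by a branching process with bounded offspring of mean $5(1-q_0)(1-q_1)<1$. A given qubit therefore lies in a component larger than $M$ with probability at most $Ce^{-cM}$. Averaged over instances, its component fails with probability at most
$$Ce^{-cM}+1/T\le T^{-c/\log\log T}.$$

A failed component has excess energy at most $6k$ per qubit, which gives the bound on $\rho$. A union bound over qubits and Markov's inequality give the bound on $\Pr[R>1]=\Pr[1-p>0.01]$. This probability tends to zero for $T=N^{C\log\log N}$ with $C$ large. Theorem 1(b) supplies the matching lower bound on TTS. ∎

## IV. Discussion

### A. What does odd degree achieve?

Floppy qubits lower an energy level at first order in $\Gamma$, so they can produce a crossing at $\Gamma$ of order $1/m$. Odd degree prevents such late crossings. By Lemma 3, the ground state of $H_\Gamma$ has $\langle H_P\rangle\le4\Gamma^2m$, and hence weight at most $2\Gamma^2m$ on nonoptimal configurations. It is therefore mostly optimal once $\Gamma<1/(2\sqrt m)$. This agrees with the shift toward earlier crossings reported in Ref. [3].

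The trap shows that the scale $m^{-1/2}$ is sharp. The squared overlap of $g$ with the even ground state of $H_\Gamma$ varies continuously from $0$ at $\Gamma=0$ to nearly $1$ at $\Gamma=10/\ell$. Where it equals $1/2$, Eq. (1) places two even eigenvalues, including the lowest, within $2\sqrt2\,\Lambda\eta$ of $e$. The even gap there is at most
$$6\Lambda\eta=e^{-\Omega(m\log m)}.$$
Since $g$ has weight at most $4\eta^2$ on optimal states, this point satisfies $\Gamma^2m\ge1/4-o(1)$. Thus a factorially small gap occurs at $\Gamma=\Theta(m^{-1/2})$, with couplings $\pm1$, degree at most five and two-dimensional locality.

### B. Slow annealing on hard instances

In part (i) of the Proposition, the success probability is $e^{-\Omega(m\log m)}$. This is far below the probability $2^{1-m}$ of guessing an optimal state. The anneal is slow enough to find the false phase reliably, but too fast to leave it. As $T$ grows, the damage done by a suitable trap grows faster than its rarity, which drives the exponent in Theorem 1(a) to zero. This is a rigorous counterpart of the observation that faster schedules help simulated QA on its hardest inputs [2].

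### C. Scope of the bounds

The theorems concern unitary evolution with a uniform transverse field and an admissible ramp. They do not cover thermal relaxation, modified drivers, or rapid quenches inserted into a long anneal. The constants are large, so the results do not conflict with the benefit of odd degree measured on several hundred qubits [3].

The traps enter as isolated components. The lower bounds apply to an annealer run on the whole instance, and a preprocessor that solves small components separately would evade them. In the regime of Theorem 2, all components have size $O(\log N)$ with high probability. Componentwise exhaustive search then takes polynomial time, whereas QA does not.

We have not proved Theorem 1 for a defect-free Chimera graph or for the connected subgraphs generated in Ref. [3]. That extension would require control of excitations that enter a trap from its surroundings. At low defect rates, the giant component may also be much harder than our bound indicates.

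## V. Conclusions

Closed-system QA has heavy tails on Chimera spin glasses with any positive defect rate, and on a random ensemble with no floppy qubits. The structures responsible for the tails eventually occur in almost every instance. They force a time to solution of $N^{\Omega(\log\log N)}$, which is the exact order at high defect rates. Odd degree confines crossings with nonoptimal states to transverse fields of order $m^{-1/2}$ or larger, but it removes neither the factorial bottleneck nor the tails.

## Appendix A: Classical landscape of the trap

*Proof of Lemma 1.* Call a block *good* for $\sigma$ if its four cells have $E_{\rm cell}=-5$ and no line coupler touching them is violated. Otherwise call it *bad*. Each excited cell or violated line coupler costs at least 2 and spoils at most two blocks. The number $b$ of bad blocks is therefore at most $H_0(\sigma)$.

In a good block, two cells in the same column have the same three sheet values, because vertical lines join all three sheets. The two columns also agree, because the odd row joins sheets 2 and 3 and the even row joins sheets 1 and 3. So $\sigma$ coincides with a phase on each good block. The same argument shows that adjacent good blocks carry the same phase.

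(i) The set of good blocks carrying a given phase has at most $4b$ boundary edges in the grid of blocks, since each such edge ends at a bad block. In a square grid, a set $S$ containing at most half the vertices has at least $\sqrt{|S|}$ boundary edges. Every phase except the most common one therefore occupies at most $16b^2$ good blocks. Thus $\sigma$ agrees with a single phase outside at most $b+80b^2$ blocks, each of bounded size.

(ii) By (i), $\sigma$ is within distance $C$ of a phase. By flip symmetry it suffices to rule out $\tau_{\rm f}$. If $W(\sigma)=4$, then $H_0(\sigma)=0$ and $\sigma=\tau_{\rm f}$, which is excluded.

Otherwise exactly one of the marked qubits $h_2,v_3$ is flipped relative to $\tau_{\rm f}$. Only boundedly many qubits are flipped and the marked cell is central, so the line through that qubit has at least two violated couplers. If the marked cell has $E_{\rm cell}>-5$, then $H_0\ge6$. If it has $E_{\rm cell}=-5$, then $h=v$ there, so $v_2$ or $u:=h_3$ is flipped too. Neither is loose, so a second line has two violated couplers and $H_0\ge8$. Both cases contradict $H_P\le4$.

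(iii) In a phase, exactly two sheets agree. Each nonleaf qubit in those two sheets has one violated coupler of $H_0$, and qubits in the third sheet have none. The costs of a single flip are as follows.

| | Degree 5 | Loose | Leaf |
|---|---|---|---|
| Agreeing sheets | 6 | 2 | 2 |
| Third sheet | 10 | 6 | 2 |

Each cell has exactly one loose qubit. If it lies in an agreeing sheet, the cell's inverse costs sum to $\frac12+\frac36+\frac2{10}=\frac{18}{15}$. Otherwise they sum to $\frac46+\frac16+\frac1{10}=\frac{14}{15}$.

For $\pm\tau_{\rm f}$, all four cells of a block are of the first kind. For every other phase, exactly two are. Leaves contribute equally in all phases, so the difference is $8/15$. ∎

## Appendix B: General spectral estimates

*Proof of Lemma 2.* By the Perron–Frobenius theorem the ground state $\psi$ is unique and positive, hence even. With $E_0$ its energy,
$$
H_P(\sigma)-E_0=\Gamma\sum_j\psi(\sigma^j)/\psi(\sigma).
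$$
Fix $i$, and choose $\sigma$ to maximize $\xi=\psi(\sigma)/\psi(\sigma^i)$. Then $\xi\ge1$. For $j\ne i$, maximality gives $\psi(\sigma^j)/\psi(\sigma)\le\psi(\sigma^{ij})/\psi(\sigma^i)$. Subtracting the equations at $\sigma^i$ and $\sigma$ yields
$$
12k\ge H_P(\sigma^i)-H_P(\sigma)\ge\Gamma(\xi-1/\xi).
$$
Thus $\xi\le1+12k/\Gamma$, and $\psi_{\min}/\psi_{\max}\ge(1+12k/\Gamma)^{-m}$.

Write a real vector orthogonal to $\psi$ as $f\psi$, and let $\bar f$ be the uniform average of $f$. The hypercube Laplacian has gap 2, so
$$
\begin{aligned}
\langle f\psi,(H_\Gamma-E_0)f\psi\rangle
&=\Gamma\sum_{\text{edges }\sigma\sigma'}\psi(\sigma)\psi(\sigma')\,[f(\sigma)-f(\sigma')]^2\\
&\ge2\Gamma\psi_{\min}^2\sum_\sigma[f(\sigma)-\bar f]^2\\
&\ge2\Gamma(\psi_{\min}/\psi_{\max})^2\|f\psi\|^2 .
\end{aligned}
$$
The last step uses $\|(f-\bar f)\psi\|^2=\|f\psi\|^2+\bar f^{\,2}$. ∎

*Proof of Lemma 3.* Let $Q_i$ project onto the configurations whose energy decreases when qubit $i$ is flipped. No qubit is floppy, so exactly one member of each pair $\{\sigma,\sigma^i\}$ is of this kind. On that pair,
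$$
-\Gamma\sigma^x_i+\tfrac12Q_i+2\Gamma^2=\begin{pmatrix}2\Gamma^2&-\Gamma\\-\Gamma&\frac12+2\Gamma^2\end{pmatrix}\ge0 .
$$
Chimera is bipartite, so at least half of the qubits with $Q_i(\sigma)=1$ are mutually uncoupled. Flipping them together lowers the energy by at least 2 for each. Hence $\sum_iQ_i\le H_P$, and summing the matrix inequality over $i$ proves the lemma. ∎

## Appendix C: Effective Hamiltonian

*Proof of Lemma 4.* Throughout, $0\le\Gamma\le\ell^{-\delta}$. Fix an integer $\kappa\ge3/\delta$.

*Step 1: Normal form.* A *local sum* is an operator $O=\sum_iO_i$ whose terms commute with $F$, have bounded norm, and act within bounded distance of $i$. The bounds may depend on $\kappa$ but not on $\ell$. A local sum has norm $O(m)$, and the commutator of two local sums is again a local sum.

For Hermitian $O_i$, let $O_i^{(\omega)}$ retain the matrix elements that change $H_P$ by $\omega$. Only boundedly many even integers $\omega$ occur, and the support grows by at most one graph step. The operator
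$$
S_i=\sum_{\omega\ne0}O_i^{(\omega)}/\omega
$$
is anti-Hermitian and satisfies $[S_i,H_P]=O_i^{(0)}-O_i$. Put $S=\sum_iS_i$. Conjugation by $e^{\Gamma^jS}$ then replaces an order-$j$ term $\Gamma^jO$ of the Hamiltonian by $\Gamma^j\sum_iO_i^{(0)}$, and otherwise changes only higher orders.

Apply this to $H_\Gamma$ for $j=1,\dots,\kappa$. Each conjugation is unitary, so its Taylor remainder is bounded by the norm of the next nested commutator, which is a local sum. All remainders and all terms of order above $\kappa$ thus have total norm at most $C\Gamma^{\kappa+1}m\le C/\ell$.

At first order $O=-X$, and $O_i^{(0)}=0$ because no qubit is floppy. The resulting second-order term is $-\frac12\sum_i[S_i,X]$. Its $i$th summand has diagonal entries $-1/[H_P(\sigma^i)-H_P(\sigma)]$, which the next step preserves.

Grouping terms by block, we obtain a unitary $V$ commuting with $F$ such that
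$$
\Big\|VH_\Gamma V^\dagger-H_P-\sum_\beta D_\beta\Big\|\le C/\ell. \tag{5}
$$
Each $D_\beta$ is Hermitian, commutes with $H_P$ and $F$, and has norm at most $C\Gamma^2$. It acts on the blocks within a fixed distance $r_0$ of $\beta$, and
$$
\langle\sigma|D_\beta|\sigma\rangle=-\Gamma^2\sum_{i\in\beta}\frac1{H_P(\sigma^i)-H_P(\sigma)}+O(\Gamma^3). \tag{6}
$$

*Step 2: A diagonal lower bound.* Call $\beta$ *regular* for $\sigma$ if all blocks within distance $r_0+1$ of it are good and none contains the marked cell. At most $C(H_P(\sigma)+1)$ blocks are irregular.

Around a regular block, $\sigma$ coincides with a single phase $\tau$. A nontrivial change within the support of $D_\beta$ costs the same energy as that change made to $\tau$. This cost is positive, because a bounded change cannot turn one phase into another. Since $D_\beta$ conserves $H_P$, it follows that
$$
D_\beta|\sigma\rangle=e_\beta(\tau)|\sigma\rangle,\qquad e_\beta(\tau):=\langle\tau|D_\beta|\tau\rangle .
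$$
Flip symmetry gives $e_\beta(-\tau)=e_\beta(\tau)$ exactly. For $\tau\ne\pm\tau_{\rm f}$, Eq. (6) and Lemma 1(iii) give
$$
e_\beta(\tau)-e_\beta(\tau_{\rm f})=\tfrac8{15}\Gamma^2+O(\Gamma^3)\ge\tfrac12\Gamma^2 .
$$
For an irregular block, the entries in column $\sigma$ of $D_\beta$ have absolute sum at most $C\Gamma^2$.

Any Hermitian matrix $A$ dominates the diagonal matrix with entries $A_{\sigma\sigma}-\sum_{\sigma'\ne\sigma}|A_{\sigma'\sigma}|$. Define $E_*=4+\sum_\beta e_\beta(\tau_{\rm f})$, and let $n(\sigma)$ count the regular blocks whose phase is not $\pm\tau_{\rm f}$. Then
$$
H_P+\sum_\beta D_\beta\ge E_*+\Phi,\qquad
\Phi(\sigma)=H_P(\sigma)-4-C\Gamma^2(H_P(\sigma)+1)+\tfrac12\Gamma^2n(\sigma).
$$

*Step 3: Eigenvalues.* There are three kinds of configuration.

* If $\sigma=\pm\tau_{\rm f}$, then $\Phi=-o(1)$ and $\chi=0$.
* If $H_P(\sigma)\ge6$, then $\Phi\ge2-o(1)$.
* Otherwise Lemma 1(ii) gives $n(\sigma)\ge\ell^2/5$ and $\chi(\sigma)=1$. Then $\Phi\ge6-o(1)$ if $\Gamma\ge10/\ell$, and $\Phi+\Lambda\chi\ge\Lambda-5$ in any case.

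The pair $\pm\tau_{\rm f}$ supports only one even vector, and its expectation in $H_P+\sum_\beta D_\beta$ is exactly $E_*$. The min–max principle and Eq. (5) prove (i).

The same reasoning applies to $H_P+\sum_\beta D_\beta+\Lambda\chi$. It remains to compare this operator with $VK_\Gamma V^\dagger$. Each local term of each generator $S$ changes $d$ by a bounded amount, so $\|[S_i,\chi]\|\le C/\ell^2$ and $\|[S,\chi]\|\le C$. For $\Gamma\le10/\ell$ this gives
$$
\Lambda\|V\chi V^\dagger-\chi\|\le C\Lambda\Gamma=o(1),
$$
which proves (ii). ∎

## Appendix D: Tunneling estimate

*Proof of Lemma 5.* A configuration with $\ell^2/4\le d\le\ell^2$ is at distance at least $\ell^2/4$ from every phase. By Lemma 1(i) it has $H_P\ge c\ell$. For $d\ge\ell^2$ we have $\chi=1$. So for large $\ell$,
$$
\tfrac12H_P+\Lambda\chi\ge\Lambda\quad\text{wherever }d\ge\ell^2/4. \tag{7}
$$

Let $\lambda=\ell^{1/4}$, and define the diagonal weight
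$$w(\sigma)=\lambda^{\max\{0,\;d(\sigma)-\ell^2/4\}}.$$
One flip changes $w$ by a factor of at most $\lambda$. Since $\chi$ vanishes for $d\le\ell^2/2$, every vector $u$ satisfies $\|\chi u\|\le\eta\|wu\|$.

Put $y=wu$, and let $|y|$ be its entrywise modulus. Let $y_{\rm in}$ be the restriction of $y$ to $d<\ell^2/4$, where $w=1$. Bounding the off-diagonal entries by $\lambda\Gamma$, then using Lemma 3 and Eq. (7), gives
$$
\begin{aligned}
\operatorname{Re}\langle y,w(K_\Gamma-e)u\rangle
&\ge\big\langle|y|,(H_{\lambda\Gamma}+\Lambda\chi-e)|y|\big\rangle\\
&\ge(\Lambda-2\lambda^2\Gamma^2m-e)\|y\|^2-\Lambda\|y_{\rm in}\|^2 .
\end{aligned}
$$
The trial vector $g(0)$ shows that $e\le4$, and $\lambda^2\Gamma^2m=O(\ell^{1/2})=o(\Lambda)$. The first coefficient is therefore at least $\Lambda/2$. Also $\|y_{\rm in}\|^2\le\|y\|\|u\|$. By the Cauchy–Schwarz inequality,
$$
\|wu\|\le2\|u\|+\|w(K_\Gamma-e)u\|. \tag{8}
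$$

Apply Eq. (8) three times. For $u=g$ it gives $\|wg\|\le2$. Next, $(K_\Gamma-e)g'=(X+e')g$, with $|e'|\le m$ and $\|wXw^{-1}\|\le\lambda m$, so $\|wg'\|\le\ell^C$. Finally, $(K_\Gamma-e)z=g'$ gives $\|wz\|\le\ell^C$. ∎

## Appendix E: Frequency of traps

*Proof of Lemma 6.* The centered trap and all its Chimera neighbors lie inside its window. The outermost ring of cells contains no trap qubit.

*Defect ensemble.* Require the trap's qubits and couplers to be operable and to have the prescribed values. If $q_0>0$, require every neighboring qubit to be inoperable. Otherwise require every outgoing coupler to be inoperable. Because the trap is an induced subgraph, either condition isolates exactly $G_\ell$. These are $O(\ell^2)$ independent conditions, each with probability bounded below, and different windows are independent.

*Odd ensemble.* Delete from $\mathcal C_L$ the trap positions of all windows. The remaining graph is connected. Indeed, every cell retains a horizontal and a vertical qubit, so its remaining qubits are connected to each other. The fourth vertical track joins them to the untouched top row of cells.

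Let $\mathcal E_j$ be the set of couplers touching the trap position in window $j$. These sets are disjoint. Condition on any possible outcome on $\mathcal E_1,\dots,\mathcal E_{j-1}$, and prescribe the isolated trap graph in window $j$ and in all later windows. All trap positions now have odd degree.

Since $N$ is even, an even number of the remaining vertices have even degree so far. Pair them up, join each pair by a path in the remaining graph, and add these paths modulo 2. Every degree becomes odd. The trap graph is therefore a possible outcome on $\mathcal E_j$ under the conditioning.

The odd subgraphs form an affine space over $\mathbb F_2$. The conditional distribution of the edges in $\mathcal E_j$ is thus uniform on its support, and each possible outcome has probability at least $2^{-|\mathcal E_j|}$. The signs cost at most another factor $2^{-|\mathcal E_j|}$. Since $|\mathcal E_j|=O(\ell^2)$, the lemma follows. ∎
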